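# Counting paths and forests by merging random pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of $k$-vertex paths in a directed graph was recently shown to be approximable in time $2^k\operatorname{poly}(n,1/\varepsilon)$. The two known proofs compress a tensor of determinants by a product of random matrices. We give a short proof that needs neither the tensor nor the matrix product. The algorithm lists all walks, encoded as exterior products, with one added instruction: *while a list has more than $k$ entries, replace two random entries by their sum or their difference.* This instruction is analysed by the identity $(a\pm b)^2=a^2+b^2\pm2ab$ and a telescoping sum. The same argument gives the known $(2+\eta)^k$ bound for forests, and lowers its exponent of $n$ from $O(\eta^{-1}\log(2/\eta))$ to $O(\log(2/\eta))$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges or arcs, and let $0<\varepsilon,\delta<1$. An *$(\varepsilon,\delta)$-approximation* of $N$ is a random number $\widehat N$ with $\Pr[|\widehat N-N|\le\varepsilon N]\ge1-\delta$. An *embedding* of a pattern $F$ into $G$ is an injective map $V(F)\to V$ that preserves edges, and their directions if there are any. Patterns have $k$ vertices. We assume $2\le k\le n$, since the other cases are trivial.

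**Theorem 1 (paths).** An $(\varepsilon,\delta)$-approximation of the number of directed $k$-vertex paths in a directed graph can be computed with
$$O\big(2^k(k^3m+k^4n)\,\varepsilon^{-2}\log(2/\delta)\big)$$
arithmetic operations.

**Theorem 2 (forests).** Let $0<\eta\le1$. An $(\varepsilon,\delta)$-approximation of the number of embeddings of a given $k$-vertex forest into $G$ can be computed with
$$(2+\eta)^k\,n^{O(\log(2/\eta))}\,\varepsilon^{-2}\log(2/\delta)$$
arithmetic operations. The same holds for oriented forests in directed graphs.

For $\eta>1$, use the algorithm for $\eta=1$.

### Previous results

Counting $k$-vertex paths exactly is #W[1]-hard [7]. For approximate counting, the dependence on $k$ was $(2e)^k$ by colour coding [2], then $4^k$ by Brand, Dell and Husfeldt [4], and then $2.619^k$ by Lokshtanov, Saurabh and Zehavi [11]. Koutis and Williams [10] conjectured that $2^k$ is possible.

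Panolan, Saurabh, Zehavi and Xue [13] proved the conjecture in the form of Theorem 1. They also proved Theorem 2 with exponent $O(\eta^{-1}\log(2/\eta))$. Their proof uses products of Gaussian matrices and the tensor-train moment bound of Rakhshan and Rabusseau [14].

Koana [9] gave a shorter proof of the $2^k$ bound for paths, and for a class of skew circuits, using random sign matrices. It is the simplest earlier proof we know of. It does not treat forests.

### What is new

Theorem 1 is not new, but its algorithm and proof are. Both earlier proofs define one global random compression of all walks, bound its fourth moment, and then show that a dynamic program evaluates it. We use a local operation and state the invariant directly on the stored lists.

| Step | Panolan et al. [13] | Koana [9] | This paper |
|---|---|---|---|
| Compression | A Gaussian matrix for each position and vertex | Sign matrices applied to $k$ successive flattenings of a tensor | Replace $x,y$ by $x\pm y$ |
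| Its variance | Vector-valued induction on Gaussian quadratic forms | Variance of a random quadratic form, and an eigenvalue inequality | One cross term $\pm2ab$ |
| Showing that the algorithm computes it | An expansion lemma | A closed formula and a second induction | Not needed |

Sections 2 and 3 contain the whole proof of Theorem 1. They include the determinant moment bound, which [9] cites.

In Theorem 2, both the proof and the smaller exponent are new. One recursion replaces the separator lemma, the enumeration of separator images and the matrix-valued exterior algebra of [13].

### Ideas taken from elsewhere

Counting paths through squared determinants of random sign vectors is due to [4]. Compressing to size $\Theta(k)$ at each of $k$ steps is the principle behind [9, 13], and also appears in sketching [1, 14]. Our merging rule uses random signs as in [3]. It is a relative of CountSketch [5] whose groups form as in Kingman's coalescent [8]. Alternately extending and reducing lists is the pattern of representative families and counters [6, 11].

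For forests we keep the observation of [13] that an exterior product is cheap when one factor has small degree. We combine it with the standard heavy-child rule [15].

## 2. The algorithm for paths

**Exterior products.** Let $\Lambda^p$ be the real vector space with a basis vector $e_S$ for each $p$-element set $S\subseteq\{1,\dots,k\}$. Its elements have *degree* $p$. Set $e_S\wedge e_T=0$ if $S$ and $T$ intersect, and otherwise
$$e_S\wedge e_T=(-1)^{|\{(s,t)\in S\times T\,:\,s>t\}|}\,e_{S\cup T}.$$
Extended bilinearly, this product is associative. We identify $\Lambda^1$ with $\mathbb R^k$, and each of $\Lambda^0$ and $\Lambda^k$ with $\mathbb R$. The Leibniz formula then reads
$$g_1\wedge\dots\wedge g_k=\det(g_1,\dots,g_k)\qquad(g_1,\dots,g_k\in\mathbb R^k).$$

**Lists.** A *list* is a finite sequence of elements of the same degree. We write $\bigsqcup$ for concatenation, and $L\wedge g$ for the list $(x\wedge g)_{x\in L}$.

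> **Shrink$(L)$.** While $L$ has more than $k$ entries, choose an ordered pair of distinct positions uniformly at random. Remove their entries $x,y$, and insert $x+y$ or $x-y$ according to a fair coin. Return the final list.

> **One trial.**
> 1. For each $v\in V$, independently choose a uniform $g_v\in\{-1,1\}^k$. Set $L_{1,v}=(g_v)$.
> 2. For $p=2,\dots,k$ and each $v\in V$, set
> $$L_{p,v}=\operatorname{Shrink}\Big(\bigsqcup_{u:(u,v)\in E}L_{p-1,u}\Big)\wedge g_v .$$
> 3. Output $\displaystyle Y=\frac1{k!}\sum_{v\in V}\ \sum_{x\in L_{k,v}}x^2$.

Every call to Shrink uses fresh randomness.

**Cost.** Every list $L_{p,v}$ has at most $k$ entries. So round $p$ copies at most $km$ entries and makes at most $km$ merges, at cost $O\big(\binom k{p-1}\big)$ each. It also makes at most $kn$ products with a vector, at cost $O\big(k\binom kp\big)$ each. Summing over $p$, one trial costs $O(2^k(km+k^2n))$ operations.

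## 3. Analysis

Call a nonnegative random variable $X$ a *$C$-estimator* of $\mu$ if $\mathbb E X=\mu$ and $\mathbb E X^2\le C\mu^2$. We use two rules.

- **Sum rule.** If each $X_i$ is a $C$-estimator of $\mu_i$, then $\sum X_i$ is a $C$-estimator of $\sum\mu_i$. No independence is needed, because $\mathbb E X_iX_j\le C\mu_i\mu_j$ by Cauchy–Schwarz.
- **Chain rule.** Let $X$ be a $C$-estimator of $\mu$. Suppose that, conditioned on the random choices that produced $X$, the variable $X'$ is a $C'$-estimator of $X$. Then $X'$ is a $CC'$-estimator of $\mu$, because $\mathbb EX'=\mathbb EX$ and $\mathbb E X'^2\le C'\,\mathbb EX^2$.

For a list $L$ in $\Lambda^p$ and a linear function $\varphi:\Lambda^p\to\mathbb R$, write
$$\varphi[L]=\sum_{x\in L}\varphi(x)^2 .$$

**Lemma 3 (merging).** For fixed $L$ and $\varphi$, the value $\varphi[\operatorname{Shrink}(L)]$ is an $e^{4/k}$-estimator of $\varphi[L]$.

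*Proof.* Consider one merge. Let $a_1,\dots,a_\ell$ be the values of $\varphi$ on the current list, and let $S=\sum a_i^2$. Merging positions $i$ and $j$ changes $S$ to $S'=S\pm2a_ia_j$. The sign is fair, so $\mathbb ES'=S$ and
$$\mathbb ES'^2=S^2+\frac4{\ell(\ell-1)}\sum_{i\ne j}a_i^2a_j^2\le\Big(1+\frac4{\ell(\ell-1)}\Big)S^2 .$$
Each length $\ell>k$ occurs at most once. The chain rule finishes the proof, since
$$\prod_{\ell>k}\Big(1+\frac4{\ell(\ell-1)}\Big)\le\exp\sum_{\ell>k}\Big(\frac4{\ell-1}-\frac4\ell\Big)=e^{4/k}.\qquad\square$$

The next bound is classical; see Nyquist, Rice and Riordan [12]. We include a counting proof.

**Lemma 4 (determinants).** Let $A$ be a uniformly random $k\times k$ matrix with entries $\pm1$. Then $(\det A)^2$ is a $\binom{k+2}2$-estimator of $k!$.

*Proof.* Expand by the Leibniz formula. A product of entries has mean $1$ if every entry occurs an even number of times, and mean $0$ otherwise. This gives $\mathbb E(\det A)^2=k!$.

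It also bounds $\mathbb E(\det A)^4$ by the number of quadruples of permutations $(\pi_0,\pi_1,\pi_2,\pi_3)$ whose four values at each $i$ form two pairs of equal values. This number is $k!$ times the number of such quadruples with $\pi_0=\mathrm{id}$, which we now bound.

Colour $i$ with the least $t\in\{1,2,3\}$ such that $\pi_t(i)=i$. The other two of $\pi_1,\pi_2,\pi_3$ have a common value $\tau(i)$ at $i$. If $\tau(i)\ne i$, then neither of those two fixes $\tau(i)$, so $\tau(i)$ also has colour $t$. Thus $\tau$ maps each colour class into itself. It is injective on the class, because it agrees there with a permutation.

The colouring and $\tau$ determine the quadruple. For class sizes $a,b,c$, there are $k!/(a!\,b!\,c!)$ colourings, each with at most $a!\,b!\,c!$ choices of $\tau$. There are $\binom{k+2}2$ triples with $a+b+c=k$. Hence $\mathbb E(\det A)^4\le\binom{k+2}2(k!)^2$. $\square$

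**Proof of Theorem 1.** First fix the vectors $g_v$. Let $B_{p,v}$ be the list that the algorithm would compute without Shrink. It has one entry $g_{v_1}\wedge\dots\wedge g_{v_p}$ for each walk $(v_1,\dots,v_p)$ ending at $v$. We claim that, for every linear $\varphi$,
$$\varphi[L_{p,v}]\ \text{ is an $e^{4(p-1)/k}$-estimator of }\ \varphi[B_{p,v}].\tag{1}$$

For $p=1$ the two lists are equal. For $p>1$, let $M=\bigsqcup_{u:(u,v)\in E}L_{p-1,u}$, and consider the linear function $\psi(x)=\varphi(x\wedge g_v)$. By induction and the sum rule, $\psi[M]$ is an $e^{4(p-2)/k}$-estimator of
$$\sum_{u:(u,v)\in E}\psi[B_{p-1,u}]=\varphi[B_{p,v}].$$
Since $\varphi[L_{p,v}]=\psi[\operatorname{Shrink}(M)]$, Lemma 3 and the chain rule give (1).

Take $p=k$ and $\varphi(x)=x$ in (1), and sum over $v$. For fixed vectors, $Y$ is therefore an $e^4$-estimator of
$$W=\frac1{k!}\sum_{\text{walks }(v_1,\dots,v_k)}\det(g_{v_1},\dots,g_{v_k})^2 .$$

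Now let the vectors be random. A walk that repeats a vertex has two equal columns and contributes $0$. A path has $k$ independent columns. By Lemma 4 and the sum rule, $W$ is a $\binom{k+2}2$-estimator of the number $N$ of paths. By the chain rule, $Y$ is a $C$-estimator of $N$ with $C=e^4\binom{k+2}2$.

Finally, take a median of means. If $N=0$, then $Y=0$ always. Otherwise, by Chebyshev's inequality, the mean of $\lceil8C\varepsilon^{-2}\rceil$ independent trials differs from $N$ by more than $\varepsilon N$ with probability at most $1/8$. Let $q$ be the least odd integer with $q\ge2\log_2(1/\delta)$. The median of $q$ such means fails with probability at most $2^q8^{-q/2}\le\delta$. This uses $O(k^2\varepsilon^{-2}\log(2/\delta))$ trials, each of cost $O(2^k(km+k^2n))$. $\square$

## 4. Forests

Choose the vectors $g_v$ as before, and regard them as fixed until the proof of Theorem 2. For lists $L$ and $M$, let $L\wedge M$ be the list of all $x\wedge y$ with $x\in L$ and $y\in M$. The list $(1)$ in $\Lambda^0$ is an identity for this product.

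We give a name to the invariant (1). A random list $L$ is a *$t$-sketch* of a fixed list $B$ if $\varphi[L]$ is an $e^{4t/k}$-estimator of $\varphi[B]$ for every linear $\varphi$. Lemma 3 says that $\operatorname{Shrink}(B)$ is a $1$-sketch of $B$. Moreover:

- **(R1)** A concatenation of $t$-sketches is a $t$-sketch of the concatenation of the sketched lists.
- **(R2)** If $L$ is a $t$-sketch of $B$ and $M$ is fixed, then $L\wedge M$ is a $t$-sketch of $B\wedge M$, and $M\wedge L$ is a $t$-sketch of $M\wedge B$.
- **(R3)** If $L$ is an $s$-sketch of $B$ and, conditioned on the choices that produced $L$, the list $L'$ is a $t$-sketch of $L$, then $L'$ is an $(s+t)$-sketch of $B$.

Here (R1) is the sum rule and (R3) is the chain rule. For (R2), apply the sum rule to the linear functions $x\mapsto\varphi(x\wedge y)$, or $x\mapsto\varphi(y\wedge x)$, for $y\in M$.

### The exact lists

Add dummy edges to make the forest $F$ a tree, and choose a root $r$. Let $k_i$ be the number of vertices in the subtree of $i$. Order the children of each vertex so that a child with a largest subtree comes first.

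For a child $j$ of $i$, let $N_j(v)$ be the set of allowed images of $j$ when $i$ is mapped to $v$. For a dummy edge this is $V$. For an edge of $F$ it is the set of neighbours, out-neighbours or in-neighbours of $v$, as that edge requires. If $i$ has children $j_1,\dots,j_s$, possibly none, define
$$B_{i,v}=C_{j_1,v}\wedge\dots\wedge C_{j_s,v}\wedge g_v,\qquad\text{where}\quad C_{j,v}=\bigsqcup_{u\in N_j(v)}B_{j,u}.$$

By induction, $B_{i,v}$ has one entry for each map $f$ from the subtree of $i$ to $V$ that sends $i$ to $v$ and preserves the edges of $F$. That entry is the exterior product of the vectors $g_{f(a)}$, with $a$ running through the subtree in postorder.

### The algorithm

Set $d=\lceil2\log_2(8/\eta)\rceil$. The following procedure takes a pattern vertex $i$ and a list $L$ with at most $k$ entries. For every $v\in V$, it returns a sketch of $L\wedge B_{i,v}$ with at most $k$ entries.

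> **Grow$(i,L)$.**
> 1. Set $R_v=L$ for every $v\in V$.
> 2. For each child $j$ of $i$, in order, compute lists $A_{v,u}$ for all $v,u\in V$ by the first case that applies:
>    - **(a)** If $j$ is the first child, call $D=\operatorname{Grow}(j,L)$ once and set $A_{v,u}=D_u$.
>    - **(b)** If $k_j\le k/2^d$, call $D=\operatorname{Grow}(j,(1))$ once and set $A_{v,u}=R_v\wedge D_u$.
>    - **(c)** Otherwise, for each $v$, call $D=\operatorname{Grow}(j,R_v)$ and set $A_{v,u}=D_u$.
>
>    Before moving to the next child, replace each $R_v$ by $\operatorname{Shrink}\big(\bigsqcup_{u\in N_j(v)}A_{v,u}\big)$.
> 3. Return $(R_v\wedge g_v)_{v\in V}$.

One trial computes $D=\operatorname{Grow}(r,(1))$ and outputs $Y=\frac1{k!}\sum_v\sum_{x\in D_v}x^2$. For a directed path rooted at its last vertex, only case (a) occurs, and this is the algorithm of Section 2.

**Lemma 5.** For fixed $L$, the list that $\operatorname{Grow}(i,L)$ returns for $v$ is a $(k_i-1)$-sketch of $L\wedge B_{i,v}$.

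*Proof.* We use induction on $k_i$. Consider the step for a child $j$, and condition on all earlier choices. Write $R_v$ and $R'_v$ for the lists before and after the step.

In all three cases, $A_{v,u}$ is a $(k_j-1)$-sketch of $R_v\wedge B_{j,u}$. In cases (a) and (c) this is the induction hypothesis, since $R_v=L$ in case (a). In case (b) it is the induction hypothesis followed by (R2). By (R1), Lemma 3 and (R3), the list $R'_v$ is then a $k_j$-sketch of $R_v\wedge C_{j,v}$.

Now remove the conditioning. If $R_v$ is a $t$-sketch of a fixed list $P$, then (R2) and (R3) show that $R'_v$ is a $(t+k_j)$-sketch of $P\wedge C_{j,v}$. Initially $R_v$ is a $0$-sketch of $L$, and the sizes $k_j$ of the children's subtrees sum to $k_i-1$. Applying (R2) to the final factor $g_v$ completes the proof, including the case of a leaf. $\square$

**Proof of Theorem 2.** By Lemma 5 and the sum rule, for fixed vectors $Y$ is an $e^4$-estimator of
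$$\frac1{k!}\sum_f\det\big(g_{f(a)}:a\in V(F)\big)^2,$$
where $f$ ranges over the edge-preserving maps from $F$ to $G$. Non-injective maps contribute $0$, and Lemma 4 applies to each embedding. As for paths, $Y$ is an $e^4\binom{k+2}2$-estimator of the number of embeddings, and $O(k^2\varepsilon^{-2}\log(2/\delta))$ trials suffice. It remains to bound the cost of a trial.

*Number of calls.* A child $j$ of $i$ that is not the first has $k_j<k_i/2$. Case (c) also requires $k_j>k/2^d$, so it occurs at most $d-1$ times along any path from the root. Only case (c) multiplies the number of calls, by a factor of $n$. Hence there are at most $kn^{d-1}$ calls in total.

*Cost of a call.* Apart from recursion, a call makes $k^{O(1)}n^2$ copies, merges and products of list entries. A copy, a merge or a product with a vector costs $k^{O(1)}2^k$ operations.

The only other products occur in case (b), where the right factor has degree $q\le k/2^d$. Multiplying all pairs of coordinates costs $O\big(k2^k\binom kq\big)$ operations. The function $(ek/q)^q$ is increasing for $0<q\le k$, so
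$$\frac1k\ln\binom kq\le\frac qk\ln\frac{ek}q\le\frac{d+1}{2^d}\le\frac2{2^{d/2}}\le\frac\eta4\le\ln\Big(1+\frac\eta2\Big).$$
Thus $2^k\binom kq\le(2+\eta)^k$.

One trial therefore costs $(2+\eta)^kk^{O(1)}n^{d+1}$ operations. Since $k\le n$ and $d=O(\log(2/\eta))$, the theorem follows. $\square$

## 5. Bit complexity

Both algorithms run with exact arithmetic and a bounded number of fair coin flips.

**Integers.** The entries of every stored list are signed sums of disjoint groups of entries of the corresponding list computed without Shrink. Concatenation, products and merging all preserve this property. A list computed without Shrink has at most $n^k$ entries. Their coordinates are minors of sign matrices, so they have absolute value at most $k!$. Hence the coordinates in a trial are integers with $O(k\log n)$ bits. The only division can be postponed until after the median is taken.

**Coins.** Shrink need not choose its pair exactly uniformly. To choose among $K=\ell(\ell-1)$ ordered pairs, reduce a random $\lceil\log_2K\rceil$-bit integer modulo $K$. Each pair then has probability at most $2/K$. In Lemma 3, the identity $\mathbb ES'=S$ holds whichever pair is chosen, and the second-moment bound holds with $8$ in place of $4$. This changes the number of trials only by a constant factor.
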